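\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the best constant in the M\"obius invariant Trudinger--Moser inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the supremum in the M\"obius invariant Trudinger--Moser inequality on the unit disk equals $4\pi$ and is not attained. We also find the exact supremum for every smaller exponent, and when any subcritical multiple of the Hardy term is subtracted from the Dirichlet integral. The answer depends on the dimension. The corresponding problem on $\mathbb H^N$ has a maximizer for $N=3,4$. For $N\ge24$ it has none, and we compute its supremum.
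\\[2mm]
\noindent 2020 {\em Mathematics Subject Classification.} Primary 46E35; Secondary 26D10, 35J20, 58J70.
\end{abstract}

\section{Introduction}
Let $B\subset\R^2$ be the open unit disk and let $d\mu=(1-|x|^2)^{-2}dx$ be the M\"obius invariant measure on it. Mancini and Sandeep \cite{MS}, and by a different method Adimurthi and Tintarev \cite{AT}, strengthened Moser's inequality \cite{Moser} to
\begin{equation}\label{MS}
\sup_{u\in H_0^1(B),\ \|\nabla u\|_2\le1}\int_B(e^{4\pi u^2}-1)\,d\mu<\infty .
\end{equation}
Their proofs do not give the value of the supremum, and the existence of a maximizer was left open; see \cite{MS2,GK}. The case $\alpha=4\pi$, $\lambda=0$ of the following theorem settles both questions.

\begin{theorem}\label{main}
Let $0<\alpha\le4\pi$ and $0\le\lambda<1$. Then
\begin{equation}\label{eq:main}
\sup\Big\{\int_B(e^{\alpha u^2}-1)\,d\mu:\ u\in H_0^1(B),\ \int_B|\nabla u|^2dx-\lambda\int_Bu^2d\mu\le1\Big\}=\frac{\alpha}{1-\lambda},
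\end{equation}
and the supremum is not attained.
\end{theorem}

In particular, the sharp Hardy inequality
\begin{equation}\label{hardy}
\int_Bu^2d\mu\le\int_B|\nabla u|^2dx
\end{equation}
remains true on the unit sphere of $H^1_0(B)$, with the same constant, when $u^2$ is replaced by $(e^{4\pi u^2}-1)/4\pi$. The same holds for Hardy's inequality on convex domains.

\begin{corollary}\label{convex}
For every bounded convex domain $\Omega\subset\R^2$,
\[
\sup_{u\in H_0^1(\Omega),\ \|\nabla u\|_2\le1}\int_\Omega\frac{e^{4\pi u^2}-1}{\operatorname{dist}(x,\partial\Omega)^2}\,dx=16\pi ,
\]
and the supremum is not attained.
\end{corollary}

Inequality \eqref{MS} has been refined in several ways. Mancini, Sandeep and Tintarev \cite{MST} extended it to $\mathbb H^N$. Wang and Ye \cite{WY} and Lu and Yang \cite{LY} treated the constraint with $\lambda=1$, for which the functional has to be modified. The result closest to Theorem~\ref{main} is due to Nguyen \cite{Nguyen}. He proved, for $\alpha=4\pi$ and $0\le\lambda<1$, that the supremum in \eqref{eq:main} is finite and at least $4\pi/(1-\lambda)$; for $\lambda=0$ this lower bound is in \cite{MST}. The upper bounds in these papers have unspecified constants.

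The Euclidean problems behave differently. At $\alpha=4\pi$, maximizers exist on the disk (Carleson and Chang \cite{CC}) and on $\R^2$ (Ruf \cite{Ruf}), although on $\R^2$ they cease to exist for small $\alpha$ (Ishiwata \cite{Ishiwata}). The supremum on the Euclidean disk is known only numerically (Li and Sun \cite{LS}). For the related Chang--Marshall inequality, the exact constant was recently found by Frank and Ivanisvili \cite{FI}, by a method different from ours.

\subsection{Reduction to the half-line}
For $N\ge2$ let $B$ be the unit ball of $\R^N$ and $d\mu=(1-|x|^2)^{-N}dx$. Put $n=N-1$, $N'=N/n$, $\alpha_N=N|S^{N-1}|^{1/n}$, $\Phi(X)=\sum_{j\ge n}X^j/j!$, and
\[
S_N=\sup_{u\in W_0^{1,N}(B),\ \|\nabla u\|_N\le1}\ \frac1{|B|}\int_B\Phi(\alpha_N|u|^{N'})\,d\mu .
\]
By \cite{MST}, $S_N<\infty$. Symmetric decreasing rearrangement with respect to $\mu$ does not increase $\|\nabla u\|_N$ (see \cite{Baernstein}), so it suffices to consider radial nonincreasing functions. We use Moser's substitution $|x|^N=e^{-t}$, $w(t)=\alpha_N^{1/N'}u(x)$.

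Call $w$ {\em admissible} if it is nondecreasing and locally absolutely continuous on $[0,\infty)$, $w(0)=0$, and $\int_0^\infty\dot w^Ndt\le1$. Then $S_N$ is the supremum over admissible $w$ of
\[
J(w)=\int_0^\infty\Phi(w^{N'})\rho\,dt,\qquad \rho(t)=\big(2\sinh\tfrac tN\big)^{-N}.
\]
Admissible functions satisfy $w^{N'}\le t$. Replacing $\dot w$ by its decreasing rearrangement does not decrease $w$, so in proving upper bounds we may assume that $w$ is concave.

\subsection{Vanishing and concentration}
Even after symmetrization, compactness can be lost in two ways. First, energy can escape to $t=0$, that is, to $\partial B$. There $J$ reduces to a Hardy integral, and the sharpness of Hardy's inequality gives, as in \cite{MST,Nguyen},
\[
S_N\ge V_N:=c_NN'^{\,N},\qquad c_N:=\frac{(N/2)^N}{n!}.
\]
Here $V_2=4$, $V_3=729/128<5.696$ and $V_4=2048/243<8.428$.

Second, energy can escape to $t=\infty$. Carleson and Chang \cite{CC} (see also \cite{FOR}) showed that if $w_j$ are admissible and $\int_0^R\dot w_j^Ndt\to0$ for every $R$, then
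\begin{equation}\label{CC}
\limsup_{j\to\infty}\int_0^\infty e^{w_j^{N'}-t}dt\le1+e^{1+\frac12+\dots+\frac1n}.
\end{equation}

An analysis of these two limits cannot prove $S_2=V_2$, since all intermediate functions must be estimated as well. We do this by the classical method of Bellman functions. We construct two explicit majorants of $\int_t^\infty(e^{w^2}-1)\rho$. The first is adapted to Hardy's inequality and is used while $w$ is steep. The second is adapted to concentration, in the spirit of the tail estimate in \cite{CC}, and is used afterwards.

\subsection{Main results}
Besides Theorem~\ref{main} we prove the following statement in higher dimensions.

\begin{theorem}\label{higher}
{\rm(a)} If $N=3$ or $N=4$, then $S_N>V_N$ and $S_N$ is attained.

{\rm(b)} If $N\ge24$, then $S_N=V_N$ and $S_N$ is not attained.
\end{theorem}

We do not decide the cases $5\le N\le23$. Section~2 contains the proofs of Theorem~\ref{main} and Corollary~\ref{convex}, and Section~3 the proof of Theorem~\ref{higher}. The Appendix collects elementary facts used in Section~2. The only numerical work in the paper is the evaluation of elementary functions at finitely many stated points.

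\section{Proof of the sharp invariant inequality}
In this section $N=2$. For $t>0$ put
\[
P=\frac1{e^t-1},\qquad k=1+P,\qquad Q=tP,\qquad K=tk=t+Q,\qquad m=1-\frac1K ,
\]
so that $\rho=-P'=kP$. We use the properties of these functions listed in Lemma~\ref{app} freely.

For $T>0$ and $0<a\le1$ write
\[
b=1-a,\qquad X=aT,\qquad Z=\frac{e^X-1}{e^T-1}\le a,\qquad r=\sqrt{1-Z}.
\]
The pair $(T,a)$ describes a function $w$ that is linear on $[0,T]$ and has energy $a$ there, so that $X=w(T)^2$. The two majorants are
\begin{align*}
\Gamma_1(T,a)&=\begin{cases}4-2a+ab\,m(T),&a\le\frac12,\\[2pt]
1+\big(2+\frac14m(T)\big)\sqrt{2b},&a\ge\frac12,\end{cases}\\
\Gamma_2(T,a)&=1+\tfrac32b-\tfrac14b^2+\tfrac32r+\tfrac14r^2 .
\end{align*}
Both are continuous and take values in $[1,4]$. We use $\Gamma_1$ for $T\le\frac52a$ and $\Gamma_2$ for $T\ge\frac52a$. We begin with $\Gamma_2$.

\begin{lemma}\label{L1}
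Let $0<a<1$ and $T\ge\frac52a$. Put
\[
\ell=\frac aT,\qquad f=Zk(T),\qquad D=f-ae^XP(T),\qquad \gamma=\frac{3+r}{4r}.
\]
Then
\begin{equation}\label{eq:L1}
\Big(1+\frac a2\Big)\ell+(\gamma-1)f-2\gamma D>\frac{(f+\gamma D)^2}{\Gamma_2-Z}.
\end{equation}
\end{lemma}

\begin{proof}
Set $\eps=f-Z=ZP(T)$ and
\[
\sigma=\frac Za=\frac{Q(T)}{Q(X)},\qquad \delta=\frac D\ell=\sigma\big(K(T)-K(X)\big),\qquad \nu=\frac\eps\ell=\sigma Q(T)\le\sigma^2 .
\]
On $[X,T]$ we have $K'\le-\frac54(\log Q)'$, $K'\le(1-Q(T))k$ and $K'\le1$. Also $\int_X^Tk=\log\frac1Z$. Integrating the three bounds gives
\begin{equation}\label{three}
\delta\le\tfrac54\sigma\log\tfrac1\sigma,\qquad \delta\le(\sigma-\nu)\log\tfrac1Z,\qquad D\le bZ .
\end{equation}
Since $T\ge\frac52Z$, $Q$ is convex and $Q(\frac52)<\frac14$,
\[
\eps\le\tfrac25Q(\tfrac52Z)\le\eps_0:=\tfrac1{10}(1+3r^2).
\]

Let $C=\frac32r+\frac54r^2$. Then $\Gamma_2-Z\ge C+\frac54b\ge C+\frac{5D}{4Z}$. By the Cauchy--Schwarz inequality, the right side of \eqref{eq:L1} is at most $f^2/C+\frac45\gamma^2ZD$. Next, $(\gamma-1)C=Z+\Delta$ with $\Delta=\frac1{16}(1-r)(2-r)$, so
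\[
\frac{f^2}C-(\gamma-1)f=\frac{(Z+\eps)(1-\Delta/\eps)}C\,\eps\le A_2\eps,\qquad
A_2:=\frac{(Z+\eps_0)(1-\Delta/\eps_0)}{C}.
\]
By \eqref{three}, $\sigma\delta\le\frac5{8e}<\frac{10}{43}$, and hence $\frac a2\ge\frac{43}{20}Z\delta$. After division by $\ell$, it therefore suffices to prove
\begin{equation}\label{A12}
A_1\delta+A_2\nu<1,
\end{equation}
where
\[
A_1=2\gamma+\tfrac45\gamma^2Z-\tfrac{43}{20}Z=\frac{9+36r-41r^2-6r^3+42r^4}{20r^2}.
\]

{\em Case $r\ge\frac45$.} The function $A_1$ is convex in $r$, and its values at $\frac45$ and $1$ are less than $2.01$. Also $A_2\le(Z+\eps_0)/C\le0.652/2<\frac13$. Since $\sigma\log\frac1\sigma\le\frac1e-\frac12(\sigma-\frac1e)^2$ on $(0,1]$,
\[
A_1\delta+A_2\nu\le\frac{2.52}e-1.26\Big(\sigma-\frac1e\Big)^2+\frac{\sigma^2}3<0.99 .
\]

{\em Case $r\le\frac45$.} The tangent to $\sigma\log\frac1\sigma$ at $\sigma=\frac35$ shows that $\delta<\frac34-\frac35\sigma$. The function $r^2/\log\frac1Z=\int_0^1Z^sds$ is concave in $Z$. It is at least $1-\frac35r^2$ at $Z=\frac9{25}$ and at $Z=1$, and hence in between. The second inequality in \eqref{three} now gives
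\[
1>\tfrac43\delta+\tfrac45\sigma\ge\Big(\frac4{5r^2}+\frac{17}{20}\Big)\delta+\frac45\nu .
\]
We compare these coefficients with $A_1$ and $A_2$. First,
\[
20r^2\Big(\frac4{5r^2}+\frac{17}{20}-A_1\Big)=7-36r+58r^2+6r^3-42r^4 .
\]
On $[0,0.55]$ this is at least $7-36r+48r^2>0$. On $[0.55,0.8]$ it is concave and positive at both ends. Second,
\begin{align*}
800\,\eps_0C\big(\tfrac45-A_2\big)&=16r(1+3r^2)(6+5r)-(11-7r^2)(19r^2+15r-2)\\
&=(3r-1)^2(37r^2+60r+20)+40r^4+(75r^3-9r+2).
\end{align*}
This is positive because $75r^3-9r\ge-\frac65$. Thus \eqref{A12} holds.
\end{proof}

\begin{lemma}\label{L2}
Let $w$ be admissible and positive on $(0,\infty)$, with $\dot w\le\sqrt{2/5}$. Then $J(w)<4$. If, in addition, $w$ is linear on $[0,T_0]$ and $a_0=w(T_0)^2/T_0$, then
\[
\int_{T_0}^\infty(e^{w^2}-1)\rho\,dt\le\Gamma_2(T_0,a_0).
\]
\end{lemma}

\begin{proof}
Put $a(t)=\int_0^t\dot w^2$ and $T(t)=w^2/a$. Then $T\le t$. Since $a\le\sqrt{2/5}\,w$, we also have $T\ge\frac52a$. Let $p=w\dot w/a$ and $q=1-p$. In the notation of Lemma~\ref{L1},
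\[
\dot a=\ell p^2,\qquad \dot T=2p-p^2=1-q^2,\qquad \dot Z=2p(f-D)-f\dot T .
\]
Moreover, $P(t)\le e^{T-t}P(T)$ implies $2w\dot we^{w^2}P(t)\le2p(f-D)e^{T-t}$.

Let $U=e^{T-t}(\Gamma_2(T,a)-Z)$, so that $0\le U\le4$. As a function of $a$ and $Z$, the expression $\Gamma_2-Z$ has partial derivatives $-(1+\frac a2)$ and $-(\gamma+1)$. Hence, almost everywhere on the interval where $a<1$,
\begin{multline*}
e^{t-T}\big(-\dot U-2w\dot we^{w^2}P\big)\\
\ge(\Gamma_2-Z)q^2-2(f+\gamma D)pq+\big[(1+\tfrac a2)\ell+(\gamma-1)f-2\gamma D\big]p^2 .
\end{multline*}
By Lemma~\ref{L1} this quadratic form is positive definite, so the left side is strictly positive. Once $a=1$, the function $w$ is constant. By Fubini's theorem,
\[
\int_{t}^\infty(e^{w^2}-1)\rho=(e^{w(t)^2}-1)P(t)+\int_t^\infty2w\dot we^{w^2}P,\qquad
J(w)=\int_0^\infty2w\dot we^{w^2}P .
\]
Integrating over $(0,\infty)$ gives $J(w)<4$. If $w$ is linear on $[0,T_0]$, then $T(T_0)=T_0$, and the first formula at $t=T_0$ gives the bound $Z+U=\Gamma_2(T_0,a_0)$.
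\end{proof}

We turn to $\Gamma_1$.

\begin{lemma}\label{L3}
Let $0<a<1$ and $0<T\le\frac52a$, and evaluate $K,Q,m$ at $T$. Put
\[
g=-\partial_a\Gamma_1,\qquad \tau=\frac Ta\,\partial_T\Gamma_1,\qquad H=\frac{KZ}a,
\]
where at $a=\frac12$ either formula for $\Gamma_1$ may be used. Then $g>0$, $\tau>0$ and
\begin{equation}\label{eq:L3}
(g-\tau-H)\big(K\Gamma_1+a(g+\tau)\big)>g^2(a+bQ).
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa=1/K=1-m$. After division by $K$, \eqref{eq:L3} becomes
\begin{equation}\label{expanded}
(g-\tau-H)\Gamma_1-Z(g+\tau)-a\kappa\tau^2-bg^2Q/K>0 .
\end{equation}
We have $1-Z=bK(T)/K(bT)$, and $K(bT)\le a+bK(T)$ by convexity. Together with $KQ\le1$ this gives
\begin{equation}\label{rational}
Z\le1-\frac b{1-am}=\frac{a\kappa}{1-am},\qquad H\le\frac1{1-am},\qquad \frac QK\le\kappa^2 .
\end{equation}
It suffices to prove \eqref{expanded} with $Z$, $H$, $Q/K$ and $\tau$ replaced by upper bounds. To bound $\tau$ we use $0<Tm'\le m$.

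{\em Case $a\le\frac12$.} Put $u=am$. Then $g=2-m+2u$ and $\tau\le bm$. Insert this bound and \eqref{rational} into the left side of \eqref{expanded}, and multiply by $1-u$. The result is
\begin{align*}
&(1-2m+u+2mu-3u^2)(4-u-u^2)-(2-m+2u)^2\kappa(\kappa+u)(1-u)\\
&\quad=4m-13m^2+6m^3-m^4+(26m-5-8m^2-\kappa m^3)u\\
&\qquad-\big(14+\kappa m(8-5m)\big)u^2+(2\kappa+8\kappa^2)u^3+(3+4\kappa)u^4 .
\end{align*}
Here $m\le m(\frac54)<0.43$, $\kappa m\le\frac14$ and $\kappa m(8-5m)\le\frac32$. So the expression is at least
\[
4m-13m^2+\tfrac{11}2m^3+\big(26m-5-\tfrac{33}4m^2\big)u-\tfrac{31}2u^2 ,
\]
which is concave in $u$. Since $m\le T/2\le2a$, we have $m^2/2\le u\le m/2$. The values at these two endpoints are
\[
\tfrac m2(8-31m+37m^2-16m^3)\qquad\text{and}\qquad\tfrac m8(12-31m+11m^2).
\]
Both polynomials in parentheses decrease on $[0,0.43]$ and are positive at $0.43$.

{\em Case $a\ge\frac12$.} Put $v=\sqrt{2b}\in(0,1]$ and $c=2+\frac m4$. Then $g=c/v$ and $\tau\le\frac{mv}{4a}$, so $\tau\le\frac12mv$ and $a\kappa\tau^2\le\frac18m^2v^2$. The left side of \eqref{expanded} is therefore at least
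\[
\Psi(m)=c^2\big(1-\tfrac12\kappa^2\big)-mv-mv^2-\tfrac14m^2v^2-\frac{1+v+m(\frac18v-\frac14v^3)}{1-am}.
\]
For fixed $v$ this is concave in $m\in[0,1)$. Indeed, the second derivative of the first term is at most $\frac18+c-c^2<0$. The last fraction is convex because $a(1+v)+\frac18v-\frac14v^3>0$.

We have $0<m\le m(\frac52)<0.64$ and $\Psi(0)=1-v\ge0$. It remains to note that
\begin{align*}
(0.36+0.32v^2)\Psi(0.64)&\ge(4.36-0.64v-0.75v^2)(0.36+0.32v^2)-1-1.08v+0.16v^3\\
&\ge0.56-1.32v+0.84v^2>0 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{L4}
If $T=\frac52a$, then $\Gamma_2(T,a)\le\Gamma_1(T,a)$.
\end{lemma}

\begin{proof}
Put $x=bT$, so that $r^2=bK(T)/K(x)$.

Let $a\le\frac12$. Then $T\le2x$, and
\[
K(T)-K(x)\le\tfrac X2\big(1+\tfrac{T+x}6\big)\le\tfrac X2K(x).
\]
Thus $r^2\le b+\frac54a^2b$. Using $2r\le1+r^2$ and $m(T)\ge\frac{5a}{4+5a}$, we find
\[
\Gamma_1-\Gamma_2\ge a^2\Big(\frac{5b}{4+5a}+\frac14-\frac54b\Big)=\frac{a^2(5a-2)^2}{4(4+5a)}\ge0 .
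\]

Let $\frac12\le a<1$; the case $a=1$ is trivial. Then
\[
\frac b{r^2}\ge\frac{1+x/2}{1+T/2+T^2/12}=\frac{48+60b-60b^2}{133-110b+25b^2}\ge0.35+0.78b ,
\]
because $1.45-5.24b+17.05b^2-19.5b^3\ge1.45-5.24b+7.3b^2>0$. With $v=\sqrt{2b}$ and $y=r/v$, this says that $y^2\le(0.7+0.78v^2)^{-1}$.

By concavity of $m$ we have $m(T)\ge0.62-0.4b$. Also $\frac32y\le\frac{27}{40}+\frac56y^2$. Hence
\[
\frac{\Gamma_1-\Gamma_2}v\ge1.48-0.75v-0.05v^2+\frac{v^3}{16}-\frac{\frac56+\frac v4}{0.7+0.78v^2}.
\]
The right side, multiplied by $0.7+0.78v^2$, is at least
\[
0.202-0.775v+1.119v^2-0.544v^3-0.039v^4(1-1.25v).
\]
Since $0.039v^4(1-1.25v)<0.002$, this exceeds $(1-v)(0.2-0.575v+0.544v^2)\ge0$.
\end{proof}

\begin{theorem}\label{halfline}
For $N=2$, every admissible $w$ satisfies $J(w)<4$.
\end{theorem}

\begin{proof}
We may assume that $w$ is concave and not identically zero. By Lemma~\ref{L2} we may also assume that $\dot w(0+)>\sqrt{2/5}$.

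Given $X>0$ and $0\le\beta<1$, the equation $X/T+\beta k(T)=1$ has a unique solution $T>0$, because its left side decreases from $\infty$ to $\beta$. The solution depends smoothly on $(X,\beta)$. Put $a=X/T$, so that $\beta=b(1-e^{-T})$, and define
\[
W(X,\beta)=(e^T-1)\Gamma_1(T,a).
\]
Differentiate this identity with respect to $a$ and $T$. In the notation of Lemma~\ref{L3} we obtain
\[
W_\beta=e^T\Lambda,\qquad W_X=\frac{e^T(\Lambda-g)}K,\qquad\text{where }\ \Lambda=\frac{K\Gamma_1+a(g+\tau)}{a+bQ}.
\]
If $\beta>0$ and $T\le\frac52a$, that lemma gives $W_\beta>0$ and
\begin{equation}\label{HJ}
W-(e^X-1)-\frac{XW_X^2}{W_\beta}-\beta e^{-T}W_\beta=\frac{a(e^T-1)}K\Big(g-\tau-H-\frac{g^2}\Lambda\Big)>0 .
\end{equation}

Now take $X=w(t)^2$ and $\beta=(1-e^{-t})\int_t^\infty\dot w^2$. Since $X/t+\beta k(t)\le1$, we have $T\le t$. Therefore
\[
U(t):=P(t)W(X,\beta)=\frac{P(t)}{P(T)}\,\Gamma_1(T,a)\in[0,4].
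\]
For small $t$ we have $\beta>0$ and $T/a\le t^2/w^2<\frac52$. Let $(0,t_1)$ be the largest interval on which $\beta>0$ and $T<\frac52a$.

Put $\xi=\dot w/k(t)$. Since $\dot\beta=\beta P(t)-\dot w^2/k(t)$, almost everywhere on $(0,t_1)$ we have
\[
-\dot U=\rho\big(W-2w\xi W_X+\xi^2W_\beta-\beta e^{-t}W_\beta\big)>(e^{w^2}-1)\rho .
\]
The inequality follows from \eqref{HJ} by minimizing over $\xi$ and using $t\ge T$. At almost every point of the set $\{a=\frac12\}$, either formula for $\Gamma_1$ gives the correct value of $\dot U$.

If $t_1=\infty$, integration finishes the proof. Otherwise it remains to show that
\begin{equation}\label{tail}
\int_{t_1}^\infty(e^{w^2}-1)\rho\,dt\le U(t_1).
\end{equation}
From now on $T,a,b,\beta$ denote the values at $t_1$, and $R=P(t_1)/P(T)\le1$. If $\beta=0$, then $w$ is constant on $[t_1,\infty)$ and both sides of \eqref{tail} equal $R$.

If $\beta>0$, then $T=\frac52a$. For $s\ge T$ define $t(s)\ge t_1$ by $P(t(s))=RP(s)$. Put
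\[
\tilde w(s)=\frac sT\,w(t_1)\quad(s\le T),\qquad \tilde w(s)=w(t(s))\quad(s\ge T).
\]
We have
\[
t'(s)=\frac{1+P(s)}{1+RP(s)}\le\frac{k(T)}{k(t_1)} .
\]
So the energy of $\tilde w$ is at most $a+\beta k(T)=1$. By concavity of $w$, for $s\ge T$,
\[
\tilde w'(s)\le\frac{w(t_1)}{t_1}\,\frac{k(T)}{k(t_1)}=\frac{w(t_1)}T\,\frac{K(T)}{K(t_1)}\le\frac{w(t_1)}T=\sqrt{2/5}.
\]
Lemmas~\ref{L2} and~\ref{L4} now give
\[
\int_{t_1}^\infty(e^{w^2}-1)\rho\,dt=R\int_T^\infty(e^{\tilde w^2}-1)\rho\,ds\le R\,\Gamma_2(T,a)\le R\,\Gamma_1(T,a)=U(t_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $e^{\alpha u^2}-1\ge\alpha u^2$ and \eqref{hardy} is sharp, the supremum is at least $\alpha/(1-\lambda)$.

Let $u$ satisfy the constraint. We may assume that $u$ is radial and nonincreasing. Following \cite{Nguyen}, we use the volume variable $s=P(t)$ and write $w(t)=h(s)$. Then
\[
\int_B|\nabla u|^2dx=\int_0^\infty(s+s^2)h'^2ds,\qquad
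\int_Bu^2d\mu=\frac14\int_0^\infty h^2ds\le\int_0^\infty s^2h'^2ds,
\]
the last step being Hardy's inequality. The function $w_\lambda(t)=h(s/(1-\lambda))$ has energy $\int_0^\infty(s+(1-\lambda)s^2)h'^2ds\le1$, so it is admissible. By convexity of the exponential and Theorem~\ref{halfline},
\[
\int_B(e^{\alpha u^2}-1)\,d\mu\le\frac\alpha{4\pi}\,\pi J(w)=\frac{\alpha\,J(w_\lambda)}{4(1-\lambda)}<\frac\alpha{1-\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{convex}]
A conformal map of $B$ onto $\Omega$ preserves the Dirichlet integral and carries $d\mu$ to $r_\Omega^{-2}dx$, where $r_\Omega$ is the conformal radius. Comparison with a supporting half-plane gives $r_\Omega\le2\operatorname{dist}(\cdot,\partial\Omega)$. By Theorem~\ref{main}, the integral in the corollary is less than $16\pi$. On the other hand, the best constant in
$\int_\Omega u^2\operatorname{dist}(x,\partial\Omega)^{-2}dx\le C\int_\Omega|\nabla u|^2dx$
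is $C=4$ for every bounded convex domain \cite{MMP}. Hence the supremum is at least $16\pi$.
\end{proof}

\begin{remark}
The supremum in \eqref{eq:main} is infinite if $\alpha>4\pi$, by \cite{Moser}. It is also infinite if $\lambda\ge1$, as one sees by letting $\lambda\uparrow1$.
\end{remark}

\section{Existence of maximizers in higher dimensions}
In this section $X=w^{N'}$. Write $\Phi(X)=X^nE(X)/n!$, where
\[
E(X)=n\int_0^1e^{Xs}(1-s)^{n-1}ds=1+\frac XN+\frac{X^2}{N(N+1)}+\cdots .
\]
The function $E$ is increasing and log-convex, and $E(X)\le e^X$. With $\tau=t/N$, the integrand of $J$ is
\begin{equation}\label{integrand}
\varphi(t):=\Phi(X)\rho=c_N\Big(\frac wt\Big)^NE(X)\Big(\frac\tau{\sinh\tau}\Big)^N .
\end{equation}
In particular,
\begin{equation}\label{homog}
\Phi\big((\theta^{1/N}w)^{N'}\big)\le\theta\,\Phi(w^{N'})\qquad(0\le\theta\le1).
\end{equation}

\begin{lemma}\label{compact}
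If $S_N>V_N$ and $S_N>e^{1+\frac12+\dots+\frac1n}$, then $S_N$ is attained.
\end{lemma}

\begin{proof}
Let $w_j$ be a maximizing sequence. We may assume that $\dot w_j\rightharpoonup\dot w$ in $L^N$ and $w_j\to w$ pointwise. By \eqref{integrand} and Hardy's inequality, for every $R>0$,
\begin{equation}\label{near0}
\int_0^R\Phi(w_j^{N'})\rho\,dt\le e^RV_N\int_0^R\dot w_j^Ndt .
\end{equation}
Suppose that the right side tends to zero for every $R$. Then $w=0$. Since $e^t\rho(t)\to1$ as $t\to\infty$, \eqref{CC} gives $S_N\le e^{1+\frac12+\dots+\frac1n}$, a contradiction.

So, along a subsequence, $\int_0^R\dot w_j^N\ge\eta>0$ for some $R$. Then $w_j(t)\le R^{1/N'}+(1-\eta)^{1/N}t^{1/N'}$, and dominated convergence applies on $(\eps,\infty)$ for every $\eps>0$. On $(0,\eps)$ we use \eqref{near0} and $\limsup_j\int_0^\eps\dot w_j^N\le1-\int_\eps^\infty\dot w^N$. Put $\theta=\int_0^\infty\dot w^N$ and let $\eps\to0$. With \eqref{homog} we get
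\[
S_N\le(1-\theta)V_N+J(w)\le(1-\theta)V_N+\theta S_N .
\]
Hence $\theta=1$ and $J(w)=S_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}(a)]
Since $e^{3/2}<V_3$ and $e^{11/6}<V_4$, it suffices by Lemma~\ref{compact} to find an admissible $w$ with $J(w)>V_N$.

Define $\psi$ as follows. Let $\psi(0)=0$, and let $\dot\psi$ be constant between consecutive points of $0,1,3,5,7,9$. On $[9,27]$ let $\dot\psi$ be continuous and affine between consecutive points of $9,12,\dots,27$. For $t>27$ let $\dot\psi=0$. The values of $\dot\psi$ are
\begin{center}\small
\begin{tabular}{c|l|l}
$N$& on the five intervals in $(0,9)$& at $t=9,12,\dots,27$\\\hline
3& 1, 1, 1, 1, 1& 1, 0.94, 0.74, 0.36, 0.10, 0, 0\\
4& 1.09, 1.045, 1.02, 1, 0.985& 0.98, 0.94, 0.88, 0.75, 0.53, 0.27, 0.10
\end{tabular}
\end{center}
Direct integration gives $\int\dot\psi^N\le M_N$, where $M_3=14.152$ and $M_4=16.428$. Thus $w=M_N^{-1/N}\psi$ is admissible.

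On each of the first five intervals, $w$ is affine with nonnegative intercept, so $\log(w/t)$ and $\log E(X)$ are convex. The second $t$-derivative of $N\log(\tau/\sinh\tau)$ is at least $-\frac1{3N}$. If the interval $I$ has length $h$ and midpoint $t_0$, then \eqref{integrand} and Jensen's inequality give
\begin{equation}\label{rule1}
\int_I\varphi\,dt\ge h\,\varphi(t_0)\,e^{-h^2/(72N)} .
\end{equation}

For $t\ge9$ we use $\varphi\ge e^{X-t}-(1+t+\frac12t^2)e^{-t}$. The integral of the subtracted term over $(9,\infty)$ is less than $0.008$.

On each of the last six intervals $I=(t_0,t_0+3)$, the function $\ddot X$ is nonincreasing. So $X-t$ is at least its chord minus $\frac12\ddot X(t_0+)(t-t_0)(t_0+3-t)$. Let $\Delta=X(t_0+3)-X(t_0)-3$. Jensen's inequality, with the exponential of the chord as weight, gives
\begin{equation}\label{rule2}
\int_Ie^{X-t}dt\ge3e^{X(t_0)-t_0}\,\frac{e^\Delta-1}\Delta\,
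\exp\Big(-9\ddot X(t_0+)\,\frac{\frac\Delta2\coth\frac\Delta2-1}{\Delta^2}\Big).
\end{equation}
On the eleven intervals, in order, the right sides of \eqref{rule1} and \eqref{rule2} are at least
\begin{center}\small
\begin{tabular}{c|ccccc|cccccc}
$N=3$&.120&.245&.234&.230&.268&.698&1.483&1.792&.627&.067&0\\
$N=4$&.236&.472&.462&.445&.457&.832&1.213&1.708&1.677&.800&.152
\end{tabular}
\end{center}
The row sums are $5.764$ and $8.454$. Hence $S_3\ge5.756>V_3$ and $S_4\ge8.446>V_4$.
\end{proof}

For part (b) we need an explicit form of Moser's estimate.

\begin{lemma}\label{moser}
Let $N\ge24$, and let $w\not\equiv0$ be admissible, concave, and linear on $[0,2N]$. Then $\int_{2N}^\infty e^{X-t}dt\le10N$.
\end{lemma}

\begin{proof}
Put
\[
a=\int_0^t\dot w^N,\quad y=a^{1/n},\quad T=\frac Xy,\quad x=T-X,\quad p=\frac{T\dot w}w,\quad q=N(1-p).
\]
H\"older's inequality gives $T\le t$, and concavity gives $p^n=w\dot w^n/a\le1$. We have
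\[
\dot a=\frac{ap^N}T,\qquad \dot X=N'py,\qquad \dot T=\frac{Np-p^N}n\ge0 .
\]
In particular $T\ge2N$ for $t\ge2N$. Where $y\le\frac12$ we have $X\le t/2$, so that set contributes at most $2$ to the integral.

On the remaining half-line, if there is one, consider
\[
U=e^{T-t}\big(3n+7N(1-a)\big)-2ne^{X-t}\in[0,10N-3].
\]
It suffices to show that $-\dot U\ge e^{X-t}$ there. This follows from
\begin{equation}\label{pq}
3(q-1+p^N)+\frac{7Nap^N}T\ge e^{-x}\Big(2q-1+\frac{2Npx}T\Big).
\end{equation}
To prove \eqref{pq}, note that $(1-\frac1n)^n\ge\frac13$ gives $3p^N-Np\ge-n3^{-1/n}\ge1-n$. Together with Bernoulli's inequality this yields
\[
3(q-1+p^N)\ge\max(0,2q-1).
\]
If $q\ge1$, the right side of \eqref{pq} is at most $e^{-x}(2q-1+x)\le2q-1$, and \eqref{pq} holds.

If $q\le1$, then $p^n\ge1/e$. From $y=1-x/T\ge\frac12$ and $T\ge2N$ we get $a=y^n\ge e^{-0.7x}$. Hence $2xe^{-x}\le2a/(0.3e)\le7ap^n$, and \eqref{pq} holds again.
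\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}(b)]
Let $G(\tau)=(\tau/\sinh\tau)^NE(N\tau)$. Let $g(\tau)=1-\tau+\tau^2$ for $\tau\le\frac12$, and $g(\tau)=\frac34$ for $\tau\ge\frac12$. We claim that
\begin{equation}\label{riccati}
G\le g(2-g)-\tau g'\qquad\text{on }(0,2].
\end{equation}
For $\tau<1$ we have $E(N\tau)\le1/(1-\tau)$. If $\tau\le\frac12$, then
\[
(\sinh\tau/\tau)^N\ge1+4\tau^2+7\tau^4,\qquad (1-\tau)\big(g(2-g)-\tau g'\big)\ge1-4\tau^2+\tfrac72\tau^3 .
\]
The product of the right sides is $1+\tau^3(\frac72-9\tau+14\tau^2-28\tau^3+\frac{49}2\tau^4)$. The polynomial in parentheses decreases on $[0,\frac12]$ and is positive at $\frac12$. This proves \eqref{riccati} for $\tau\le\frac12$.

For $\tau\ge\frac12$ we need $G\le\frac{15}{16}$. On $[0.5,0.9]$ we have $G\le e^{-3.8\tau^2}/(1-\tau)<0.8$. Stirling's formula gives $c_N\ge e^{-1}\sqrt N(e/2)^N$, so
\[
G=\frac{t\,\Phi(t)\rho(t)}{c_N}\le e\sqrt N\,\tau\Big(\frac2{e(1-e^{-2\tau})}\Big)^N .
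\]
For $N\ge24$ this is less than $0.7$ on each of $[0.9,1]$ and $[1,2]$, as one sees by bounding each factor at an endpoint. This proves \eqref{riccati}.

Let $w\not\equiv0$ be admissible and concave. Put $z=w^N/t^n$, $a=\int_0^t\dot w^N$ and $\eta=N't\dot w/w$. By Young's inequality, $g'\le0$ and $ng^{1/n}\le n-1+g$,
\[
t\frac d{dt}\big(N'^{\,N}a-N'gz\big)=z\big(\eta^N-Ng\eta+Ng-N'\tau g'\big)\ge z\big(g(2-g)-\tau g'\big).
\]
Since $X\le t$, \eqref{integrand} gives $\varphi\le c_NGz/t$. Let $a_0$ and $z_0$ be the values of $a$ and $z$ at $t=2N$. Integrating and using \eqref{riccati}, we obtain
\[
\int_0^{2N}\varphi\,dt\le V_Na_0-\tfrac34c_Nz_0 .
\]

Put $\theta=z_0+1-a_0\in(0,1]$. Replace $w$ on $[0,2N]$ by its chord and divide the resulting function by $\theta^{1/N}$. Lemma~\ref{moser} applies to this function. By \eqref{homog} and the lower bound on $c_N$,
\[
\int_{2N}^\infty\varphi\,dt\le10N(1-e^{-4})^{-N}\theta\le\tfrac14c_N\theta .
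\]
Adding the two estimates gives $J(w)\le V_N-\frac12c_Nz_0<V_N$. Since $S_N\ge V_N$, the proof is complete.
\end{proof}

\section{Appendix}
We record the properties of $K=t/(1-e^{-t})$, $Q=K-t$ and $m=1-1/K$ that were used in Section~2.

\begin{lemma}\label{app}
The following hold on $(0,\infty)$.
\begin{enumerate}
\item[\rm(i)] $K$ and $Q$ are convex, $K(0+)=Q(0+)=1$, $KQ\le1$, and $0<K'=k(1-Q)<1$.
\item[\rm(ii)] $1+\frac t2\le K\le1+\frac t2+\frac{t^2}{12}$ and $K'\le\frac12+\frac t6$.
\item[\rm(iii)] $m$ is increasing and concave, $\frac t{2+t}\le m\le\frac t2$, and $tm'\le m$. Moreover $0.42<m(\frac54)<0.43$ and $0.62<m(\frac52)<0.64$.
\item[\rm(iv)] $K'\le-\frac54(\log Q)'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow by differentiation from
\[
KQ=\frac{(t/2)^2}{\sinh^2(t/2)},\qquad K''=\frac{\frac t2\coth\frac t2-1}{2\sinh^2(t/2)},\qquad
K=1+\frac t2+\sum_{j\ge1}\frac{2t^2}{t^2+4\pi^2j^2}.
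\]
Part (iii) follows from (ii) and the formula $m=1-\int_0^1e^{-ts}ds$.

Since $tK'=K-KQ$ and $-t(\log Q)'=K-1$, part (iv) says that $K+4KQ\ge5$. Multiplied by $4\sinh^2(t/2)$, this becomes
\[
t(e^t-1)+4t^2-10(\cosh t-1)\ge0 .
\]
The Taylor coefficients of the left side of order at least $10$ are nonnegative. The remaining terms, divided by $t^3$, are
\begin{multline*}
\frac12-\frac t4+\frac{t^2}{24}-\frac{t^3}{180}+\frac{t^4}{720}-\frac{t^5}{20160}+\frac{t^6}{40320}\\
\ge\frac{(t-4)^2}{32}+t^2\Big(\frac1{96}-\frac t{180}+\frac{t^2}{750}\Big)+\frac{t^4(t-1)^2}{40320}.
\end{multline*}
The middle quadratic has negative discriminant, so this is nonnegative.
\end{proof}

\end{document}
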